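\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mathe}{Main theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Large derivatives and no transversality]
{Quadratic Polynomials with Large Derivatives and No Transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Levin proved that if the series $\sum 1/(f_c^n)'(c)$, where
$f_c(z)=z^2+c$, converges absolutely, then its sum is not zero. Thus
derivatives along the critical orbit in the parameter and in the phase
variable are comparable.

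We show that absolute convergence cannot be replaced by any condition
$\sum\ph(1/|(f_c^n)'(c)|)<\infty$ with $\ph(x)=o(x)$. On a dense
subset of the boundary of the Mandelbrot set such a condition holds,
the phase derivatives tend to infinity, the parameter derivatives do
not, and the series converges to zero, as does its analog for every
other family through $f_c$. There are real examples. We also show that
every plane continuum is the limit set of the partial sums at some
parameter satisfying the condition, and that the condition does not
imply Tan Lei's similarity between the Mandelbrot set and the Julia
set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

Let $f_c(z)=z^2+c$, let $J_c$ and $K_c$ be its Julia set and filled
Julia set, and let $\M$ be the Mandelbrot set. The orbit of the
critical value can be differentiated in the phase variable and in the
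parameter:
\[
D_n(c)=(f_c^n)'(c),\qquad \xi_n(c)=\frac{d}{dc}\,f_c^n(c).
\]
We have $\xi_{n+1}=2f_c^n(c)\,\xi_n+1$. So if the orbit of $c$ misses
$0$, then
\begin{equation}\label{e:ratio}
\frac{\xi_n(c)}{D_n(c)}=S_n(c):=\sum_{j=0}^n\frac1{D_j(c)}.
\end{equation}
We write $S(c)=\lim S_n(c)$ when the limit exists, and call $c$
\emph{summable} if $\sum |D_n(c)|^{-1}<\infty$. The following theorem
is due to Levin \cite{lev02}.

\begin{thm}[Transversality]\label{t:levin}
If $c\in\M$ is summable, then $S(c)\ne0$.
\end{thm}

A parameter is \emph{Misiurewicz} if $0$ is strictly preperiodic. Such
parameters form a dense subset of $\partial\M$. For them
Theorem~\ref{t:levin} goes back to Douady and Hubbard \cite{dh85}, and
Tan Lei \cite{tan90} found its geometric meaning: near $c$, the set
$\M$ multiplied by $S(c)$ looks like $J_c$. Non-recurrent critical
orbits were treated by van Strien \cite{str00} and Rivera-Letelier
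\cite{riv01}, and similarity at typical points of harmonic measure by
Graczyk and \'Swi\k{a}tek \cite{gsw17}. Versions of
Theorem~\ref{t:levin} for more general maps were given by Avila
\cite{avi02}, Levin \cite{lev14} and Astorg \cite{ast22}, all under a
summability assumption. In real dynamics, the non-vanishing of the
corresponding sum is the hypothesis on a family under which Tsujii
\cite{tsu93}, and Gao and Shen \cite{gs14}, produce sets of stochastic
parameters of positive measure.

Elsewhere in one-dimensional dynamics summability has turned out to be
superfluous. For instance, the condition $\sum|D_n|^{-1/2}<\infty$,
under which Nowicki and van Strien \cite{ns91} constructed absolutely
continuous invariant measures, was replaced in \cite{brss08} by the
\emph{large derivatives} condition $|D_n|\to\infty$. This raises the
problem of whether Theorem~\ref{t:levin} extends to parameters with
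large derivatives, at least when the series converges, or when
$\sum|D_n|^{-\alpha}<\infty$ for all $\alpha>1$. We do not know of a
printed conjecture or of an earlier answer.

We prove that it does not. Apart from being non-zero in the summable
case, $S(c)$ obeys no restriction, and it can vanish as soon as
summability is weakened. When it vanishes in our examples, it does so
for all families through $f_c$ at once. These results concern the
comparison of derivatives; they do not contradict any rigidity
conjecture.

The proof uses the rescaled return maps near a Misiurewicz parameter.
This technique is due to Douady and Hubbard \cite{dh85} and to Eckmann
and Epstein \cite{ee85}; see also McMullen \cite{mcm00}. It is
ordinarily used to find small copies of $\M$. Our parameters lie
instead on the decorations which surround such copies (compare
\cite{dbds00}). We show that passing to a suitable decoration
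multiplies the whole series by a number close to $1$, in a direction
of our choice, and creates only small new terms. Then we repeat this
step infinitely many times.

\subsection{Statement of the results}

\begin{defn}
A \textbf{gauge} is a function $\ph:(0,\infty)\to(0,\infty)$ such that
$\ph(x)/x\to0$ as $x\to0$. A parameter $c$ is
\textbf{$\ph$-summable} if $|D_n(c)|\to\infty$ and
$\sum\ph(1/|D_n(c)|)<\infty$.
\end{defn}

For example, if $\ph(x)=x/\log(e+1/x)$, then $\ph$-summability implies
that $\sum|D_n(c)|^{-\alpha}<\infty$ for every $\alpha>1$.

\subsubsection{Other families}
For $c\in\M$ and a function $g$ on the disk $\{|z|\le2\}$, put
\[
S_n(c;g)=\sum_{j=0}^n\frac{g(f_c^j(0))}{D_j(c)}.
\]
If $f_c$ is included in a smooth family $f_c+sg+o(s)$, then
$S_n(c;g)$ plays the role of the ratio \eqref{e:ratio} for this
family. The quadratic family corresponds to $g=1$.

\subsubsection{Similarity}
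We measure the distance between closed subsets of $\C$ by adding
$\infty$ to both and using the Hausdorff metric on the sphere. Closed
sets $X,X'$ containing $0$ are \emph{asymptotically similar} if the
distance between $\rho X$ and $\rho X'$ tends to zero as
$\rho\to\infty$ in $\C$. The next two results are needed only for
claim (4) of the Main theorem.

\begin{thm}[\cite{tan90}; see \cite{riv01} for this form of the
constant]\label{t:tan}
If $c$ is Misiurewicz, then $S(c)(\M-c)$ and $J_c-c$ are
asymptotically similar.
\end{thm}

\begin{thm}[\cite{dou94}]\label{t:douady}
The set $J_c$ is lower semicontinuous in $c$, and $K_c$ is upper
semicontinuous. In particular, $c\mapsto J_c$ is continuous at
Misiurewicz parameters.
\end{thm}

\subsubsection{Main results}
Below, a single point counts as a continuum.

\begin{mathe}
Let $U\subset\C$ be an open set which meets $\partial\M$, and let
$\ph$ be a gauge.
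\begin{enumerate}
\item There are uncountably many $\ph$-summable $c\in U\cap\partial\M$
such that $S_n(c;g)\to0$ for every Lipschitz function $g$, and
$\xi_n(c)\to1$ along a subsequence. If $U$ contains a real Misiurewicz
parameter, they can be chosen real.
\item For every continuum $Y\subset\C$ there are uncountably many
$\ph$-summable $c\in U\cap\partial\M$ such that the limit set of the
sequence $S_n(c)$ is $Y$.
\item For every $a\ne0$ there are uncountably many summable
$c\in U\cap\partial\M$ with $S(c)=a$. The values of $S$ at the
Misiurewicz parameters in $U$ are dense in $\C$.
\item There is a $\ph$-summable $c\in U\cap\partial\M$ such that for
no $\kappa\ne0$ are $\kappa(\M-c)$ and $J_c-c$ asymptotically similar.
\end{enumerate}
\end{mathe}

If $|D_n(c)|\to\infty$ and the sequence $S_n(c)$ is bounded, then its
limit set is a continuum. So (2) describes all such limit sets.
Likewise, by (3) and Theorem~\ref{t:levin}, the range of $S$ on the
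summable parameters of $U\cap\M$ is exactly $\C\sm\{0\}$.

\section{Local Construction}

In this section we fix a Misiurewicz parameter $c_*$ and find new
Misiurewicz parameters near it. The new critical orbit returns close
to $0$ many times, and after each return it repeats a long segment of
the old one. Hence the new series consists of copies of the old series
with certain weights. The first weight is $1$, the second is
approximately a prescribed small number $\eta$, and the others are
negligible compared to $\eta$.

\subsection{The series as a functional}\label{ss:functional}

To treat all families at once, we give the complex-valued Lipschitz
functions on $\{|z|\le2\}$ the norm
$\max(\sup|g|,\operatorname{Lip}g)$ and work in the dual Banach space.
Let $e_z$ be evaluation at $z$. Then $\|e_z\|=1$ and
$\|e_z-e_{z'}\|\le|z-z'|$. For $c\in\M$ put
\[
t_n(c)=\frac{e_{f_c^n(0)}}{D_n(c)},\qquad
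T_n(c)=\sum_{j=0}^nt_j(c),\qquad T(c)=\lim_{n\to\infty} T_n(c)
\]
whenever these are defined. Thus $\|t_n\|=1/|D_n|$, and the value of
$T_n(c)$ at $g$ is $S_n(c;g)$.

Fix a gauge $\ph$. Choose a continuous non-decreasing function
$\psi:[0,\infty)\to[0,1]$, vanishing exactly at $0$, such that
$\ph(x)\le x\psi(x)$ for all small $x$. We will keep track of three
quantities:
\[
P(c)=\sup_n\|T_n(c)\|,\quad A(c)=\sum_n\|t_n(c)\|,\quad
\Phi(c)=\sum_n\|t_n(c)\|\,\psi(\|t_n(c)\|).
\]
They are finite at Misiurewicz parameters, and $\|t_n\|\le2P$. If
$\Phi(c)<\infty$, then $\|t_n(c)\|\to0$, and so $c$ is $\ph$-summable.

\subsection{Inverse branches}

Set $\delta=10^{-3}$. For $c$ near $\M\sm\{1/4\}$ let
$\beta(c)=1/2+\sqrt{1/4-c}$; this is a repelling fixed point.
Logarithms of numbers close to $1$ are principal values. A holomorphic
map is called \emph{real} if it commutes with complex conjugation.

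\begin{lem}\label{l:branch}
There are a disk $\Delta$ centered at $0$, numbers
$\e_n=\e_0\lambda^{-n}$ with $\e_0\ne0$ and $|\lambda|>1$, integers
$p_n\to\infty$, and constants $C,\theta>1$ with the following
property. For large $n$ there are holomorphic maps
$\hat c_n:\Delta\to\C$, converging uniformly to $c_*$, and holomorphic
maps $h_{n,c}:\Delta\to\C$, depending holomorphically on $c$ near
$c_*$, such that for every $z_1\in\Delta$, with $c=\hat c_n(z_1)$ and
$h=h_{n,c}$:
\begin{enumerate}
\item $h(z_1)=c$, and $f_c^{p_n-1}\circ h$ is the identity of
$\Delta$;
\item for $z,z'\in\Delta$ the quotient
\[
Q(z,z')=\frac{h(z)-h(z')}{\e_n(z-z')},\qquad Q(z,z)=\frac{h'(z)}{\e_n},
\]
satisfies $|\log Q|\le\delta$;
\item $|(f_c^r)'(h(z))|\ge\theta^r/C$ for $z\in\Delta$ and
$0\le r<p_n$.
\end{enumerate}
Moreover, there is a point $y(c)\in\Delta\sm\{0\}$, holomorphic in $c$
near $c_*$, whose orbit misses $0$ and lands persistently on a
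repelling cycle. If $c_*\ne-2$, this cycle can be taken to be
$\beta(c)$. If $c_*$ is real, one can instead take all the data real,
with $\lambda>0$ and $y(c_*)/\e_0>0$.
\end{lem}

\begin{proof}
Choose $l$ and $q$ so that $f_{c_*}^l(c_*)$ is fixed by $f_{c_*}^q$.
Let $\lambda(c)$ be the multiplier of the continuation of this
repelling point under $f_c^q$, and let $\lambda=\lambda(c_*)$. In the
real case we double $q$, so that $\lambda>0$. Since $D_l(c_*)\ne0$, we
can pull back the linearizing map by $f_c^l$. This gives a closed disk
$V$ centered at $0$ and maps $\chi_c$, holomorphic in $c$ near $c_*$,
such that $\chi_c$ and $f_c^l\circ\chi_c$ are univalent near $V$,
$\chi_{c_*}(0)=c_*$, and
\begin{equation}\label{e:lin}
f_c^{l+q}\big(\chi_c(\zeta/\lambda(c))\big)=f_c^l(\chi_c(\zeta)),
\qquad\zeta\in V.
\end{equation}

The point $x(c)=\chi_c(0)$ is persistently preperiodic, so the
derivatives of $f_c^n(x(c))$ at $c_*$ are bounded. They are equal to
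$D_n(c_*)\big(x'(c_*)+S_n(c_*)-1\big)$. Hence $1-x'(c_*)=S(c_*)$, and
by Theorem~\ref{t:levin} the function $c-x(c)$ has a simple zero at
$c_*$.

Preimages of $0$ are dense in $J_{c_*}$. So we can choose
$\zeta_*\ne0$ in the interior of $V$ and $i\ge l$ with
$f_{c_*}^i(\chi_{c_*}(\zeta_*))=0$. In the real case they are dense in
$[-\beta(c_*),\beta(c_*)]$ as well, because all cycles are repelling
and there are no wandering intervals \cite{guc79}. Then we take
$\chi_{c_*}(\zeta_*)$ real and greater than $c_*$. As $0$ is not
periodic, $\zeta_*$ is not a critical point of
$f_{c_*}^i\circ\chi_{c_*}$. Therefore $f_c^i\circ\chi_c$ has a local
inverse $\zeta_c$, defined near the closure of a small disk $\Delta$,
with values in $V\sm\{0\}$ and with $\zeta_{c_*}(0)=\zeta_*$. Put
\[
h_{n,c}(z)=\chi_c\big(\lambda(c)^{-n}\zeta_c(z)\big),\qquad
p_n=i+nq+1,\qquad \e_0=\chi_{c_*}'(0)\,\zeta_{c_*}'(0).
\]
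By \eqref{e:lin}, $f_c^{p_n-1}\circ h_{n,c}$ is the identity.

The difference $h_{n,c}(z)-x(c)$ is exponentially small in $n$,
uniformly in $z$ and $c$. By Rouch\'e's theorem the equation
$c=h_{n,c}(z_1)$ has a unique solution $\hat c_n(z_1)$ near $c_*$. It
is holomorphic in $z_1$, exponentially close to $c_*$, and real in the
real case. This proves (1). For these values of $c$ we have
$(\lambda(c)/\lambda)^n\to1$, so $Q(z,z')$ converges uniformly to
\[
\frac{\zeta_{c_*}(z)-\zeta_{c_*}(z')}{\zeta_{c_*}'(0)(z-z')}.
\]
Thus (2) holds if $\Delta$ was chosen small enough.

By \eqref{e:lin} and the univalence of $\chi_c$ and
$f_c^l\circ\chi_c$, the derivative $|(f_c^{l+jq})'(h(z))|$ is
uniformly comparable to $|\lambda(c)|^j$ for $0\le j\le n$. Also,
$|(f_c^{p_n-1})'(h(z))|=1/|h'(z)|$ is comparable to $|\lambda|^n$.
Every $r<p_n$ precedes one of these moments by a bounded number of
steps, and $|f_c'|$ is bounded along the orbits in question. This
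gives (3).

It remains to choose $y(c_*)$, since it then continues by the implicit
function theorem. Suppose that $c_*\ne-2$. Then $-\beta(c_*)$ has two
distinct preimages. The critical orbit passes through $-\beta(c_*)$ at
most once, so one of these preimages is not on it. The iterated
preimages of this point are dense in $J_{c_*}$, and their orbits miss
$0$. Take one of them in $\Delta$.

Suppose that $c_*$ is real. Then $h_{n,c_*}-c_*$ does not vanish on
$\Delta$ and is positive on $\Delta\cap\R$. For a fixed large $n$, the
real map $\sqrt{h_{n,c_*}-c_*}$ sends $\Delta$ into a compact subset
of $\Delta\sm\{0\}$. Its fixed point is a real periodic point of
$f_{c_*}$. Let $y(c_*)$ be this point or its negative, whichever has
the sign of $\e_0$.
\end{proof}

\subsection{Main perturbation lemma}

\begin{lem}\label{l:step}
Let $0<|\eta|\le10^{-4}$. For large $m$ there are Misiurewicz
parameters $c=c^{(m)}\ne c_*$ and integers $p=p^{(m)}$, with
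$c\to c_*$ and $p\to\infty$ as $m\to\infty$, for which the following
hold. Here $o(1)$ refers to $m\to\infty$ and is uniform in $N$.
\begin{enumerate}
\item $T(c)=(1+b)T(c_*)+o(1)$, where $b=b^{(m)}$ satisfies
$|b-\eta|\le|\eta|/50$.
\item If $N<p$, then $T_N(c)=T_N(c_*)+o(1)$. If $N\ge p$, then
\[
\|T_N(c)-T(c_*)\|\le2|\eta|P(c_*)+o(1).
\]
\item $A(c)\le(1+2|\eta|)A(c_*)+o(1)$.
\item $\Phi(c)\le\Phi(c_*)+
2|\eta|\sum_r\|t_r(c_*)\|\,\psi\big(2|\eta|\,\|t_r(c_*)\|\big)+o(1)$.
\item $|\xi_p(c)-1|\le2|S(c_*)|/|\eta|$.
\end{enumerate}
If $c_*\ne-2$, one can require that the critical orbit of $f_c$ land
on $\beta(c)$. If $c_*$ and $\eta$ are real, one can instead require
that $c$ be real.
\end{lem}

\begin{proof}
We first construct the parameter. Given a large $m$, choose $n$ so
that $\log|y(c_*)/\e_n|$ is within $\log|\lambda|$ of
$2^{m-1}\log|1/(2\eta)|$. Then $n\to\infty$ with $m$. Write $\e=\e_n$
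and $p=p_n$. We can choose a root $\omega$ of
\[
\omega^{2^{m-1}}=y(c_*)/\e
\]
so that $\omega\to1/(2\eta)$ as $m\to\infty$. In particular,
$|\omega|\ge4000$. In the real case the right side is positive, and we
take $\omega$ real.

Let $|\sigma|\le3\delta$. Put $w=\omega e^\sigma$,
$c=\hat c_n(\e w)$ and $h=h_{n,c}$. We define numbers
$\sigma_m,\dots,\sigma_1$, along with
\[
u_j=\omega^{2^{j-1}}e^{\sigma_j},\qquad z_j=\e u_j,
\]
by $\sigma_m=\log\big(y(c)/y(c_*)\big)$ and
\begin{equation}\label{e:back}
2\sigma_j=\sigma_{j+1}+\log\Big(1-\frac{w}{u_{j+1}}\Big)
+\log Q(z_{j+1},\e w).
\end{equation}
Let us check by descending induction that $|\sigma_j|\le3\delta$ and
$z_j\in\Delta$, so that the definition makes sense. This holds for
$j=m$, since $z_m=y(c)$ and $c$ is close to $c_*$. If it holds for
$j+1\ge2$, then $|w/u_{j+1}|\le e^{6\delta}/|\omega|$. Hence each
logarithm in \eqref{e:back} has modulus at most $\delta$, and
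$|\sigma_j|\le5\delta/2$. Moreover,
$|z_j|\le e^{3\delta}|y(c_*)|/|\omega|$, so $z_j\in\Delta$. The same
bound shows that $\e w\in\Delta$.

Thus $\sigma\mapsto\sigma_1$ is a continuous self-map of the disk
$|\sigma|\le3\delta$. In the real case it preserves the real diameter.
Take a fixed point, real in the real case. Then $z_1=\e w$, so
$h(z_1)=c$, and exponentiating \eqref{e:back} gives
\begin{equation}\label{e:orbit}
z_j^2=\e\,(z_{j+1}-z_1)\,Q(z_{j+1},z_1)=h(z_{j+1})-c.
\end{equation}
If we set $z_0=0$, this holds for $0\le j<m$. In other words,
$f_c(z_j)=h(z_{j+1})$, and therefore $f_c^p(z_j)=z_{j+1}$. It follows
that $f_c^{mp}(0)=y(c)$, so $c$ is Misiurewicz. By \eqref{e:orbit},
$\max_{j<m}|z_j|\to0$. Since $f_c^p(0)=z_1\to0$, we have $c\ne c_*$
for large $m$.

Next we find the weights. Put $b_j=1/D_{jp}(c)$. Then $b_0=1$, and the
chain rule gives
\[
\frac{b_j}{b_{j-1}}=\frac{h'(z_j)}{2z_j}=\frac{Q(z_j,z_j)}{2u_j},
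\qquad1\le j\le m.
\]
For large $m$ it follows that $|\log(b_1/\eta)|\le5\delta$ and
$|b_j/b_{j-1}|\le2|\eta|$. Consequently
\begin{equation}\label{e:weights}
|b_1-\eta|\le\frac{|\eta|}{100},\qquad
\sum_{j=2}^m|b_j|\le\frac{|\eta|}{100},\qquad
\sum_{j=1}^m|b_j|\le2|\eta|,\qquad b_m\to0.
\end{equation}

Finally we compare the two series. For $0\le j<m$ and $0\le r<p$,
\[
t_{jp+r}(c)=b_j\,t_r^{(j)},\qquad\text{where}\quad
t_r^{(j)}=\frac{e_{f_c^r(z_j)}}{(f_c^r)'(f_c(z_j))}.
\]
For each fixed $r$ we have $t_r^{(j)}\to t_r(c_*)$ uniformly in $j$,
because $c\to c_*$ and $\max_{j<m}|z_j|\to0$. By
Lemma~\ref{l:branch}(3), $\|t_r^{(j)}\|\le C\theta^{-r}$. Hence, by
dominated convergence,
\begin{equation}\label{e:blocks}
\max_{j<m}\ \sum_{r<p}\|t_r^{(j)}-t_r(c_*)\|\to0.
\end{equation}
The remaining terms have total norm
\begin{equation}\label{e:tail}
\sum_{N\ge mp}\|t_N(c)\|
=|b_m|\sum_{r\ge0}\frac1{|(f_c^r)'(f_c(y(c)))|}\to0,
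\end{equation}
since the last sum is bounded for $c$ near $c_*$. Thus for $N=jp+r$
with $j<m$ and $r<p$,
\[
T_N(c)=(b_0+\dots+b_{j-1})\,T(c_*)+b_jT_r(c_*)+o(1),
\]
while $T_N(c)=(b_0+\dots+b_{m-1})\,T(c_*)+o(1)$ for $N\ge mp$. Together
with \eqref{e:weights} this proves (2), and (1) with
$b=b_1+\dots+b_{m-1}$. Claim (3) follows from
\eqref{e:weights}--\eqref{e:tail}.

For (4), the block $j=0$ contributes $\Phi(c_*)+o(1)$ to $\Phi(c)$. A
block with $1\le j<m$ contributes at most
$|b_j|\sum_{r<p}\|t_r^{(j)}\|\,\psi(2|\eta|\,\|t_r^{(j)}\|)$. Since
$\psi$ is bounded and continuous, dominated convergence applies to
these sums uniformly in $j$. Now (4) follows from \eqref{e:weights}
and \eqref{e:tail}. Lastly, \eqref{e:ratio} gives
$\xi_p(c)=1+S_{p-1}(c)/b_1$, and $S_{p-1}(c)\to S(c_*)\ne0$. This
proves (5).
\end{proof}

\section{Passage to the Limit and Density}

\subsection{Following a path}

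Lemma~\ref{l:step} adds approximately $\eta$ to $\log S$. By applying
it repeatedly, and correcting the error of each step at the next one,
we make $\log S$ follow a given path.

\begin{defn}
Put $\tau_*=5\cdot10^{-5}$. A \textbf{schedule} is a sequence
$(\tau_k)_{k\ge0}$ in $(0,\tau_*]$ such that $\tau_k\to0$ and
$\tau_{k+1}\ge\tau_k/2$. We write $s_k=\tau_0+\dots+\tau_{k-1}$, with
$s_0=0$.
\end{defn}

Fix a Misiurewicz parameter $c_0\in U$ and a $1$-Lipschitz path
$\gamma:[0,\infty)\to\C$ such that $e^{\gamma(0)}=S(c_0)$ and
$e^\gamma$ is bounded. Define the constants
\[
B=\frac{\|T(c_0)\|}{|S(c_0)|}+2,\qquad R=2\sup|e^\gamma|,\qquad
P_*=\max\{P(c_0),2BR\}+2.
\]

\begin{lem}\label{l:path}
For every schedule there are uncountably many $c\in U\cap\partial\M$,
each of which is the limit of a sequence $c_0,c_1,\dots$ of
Misiurewicz parameters in $U$ with the following properties.
\begin{enumerate}
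\item $S(c_k)=e^{\ell_k}$ with $|\ell_k-\gamma(s_k)|\le\tau_k$, and
$\|T(c_k)\|\le B|S(c_k)|$.
\item There are integers $L_0<L_1<\cdots$ such that
\[
\max_{L_k\le N\le L_{k+1}}\|T_N(c)-T(c_k)\|\to0.
\]
\item $A(c_k)\le A(c_0)e^{5s_k}$, and
\[
\Phi(c_{k+1})\le\Phi(c_k)+
4\tau_k\min\{\Phi(c_k),\,A(c_k)\psi(8P_*\tau_k)\}+2^{-k}.
\]
\item $A(c)\le\sup_k A(c_k)$ and $\Phi(c)\le\sup_k\Phi(c_k)$.
\item There are integers $n_k\to\infty$ with
$|\xi_{n_k}(c)-1|\le8|S(c_k)|/\tau_k+2^{-k}$.
\end{enumerate}
If $c_0$ and $\gamma-\gamma(0)$ are real, all these parameters can be
chosen real.
\end{lem}

\begin{proof}
We construct $c_k$, $\ell_k$, $L_k$ and closed disks $U_k\subset U$
centered at $c_k$ by induction, so that
$|\ell_k-\gamma(s_k)|\le\tau_k$ and
\begin{equation}\label{e:Lk}
\|T_N(c_k)-T(c_k)\|\le2^{-k}\quad\text{for }N\ge L_k.
\end{equation}
Start with $\ell_0=\gamma(0)$, a large $L_0$ and a small disk $U_0$.

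Suppose that stage $k$ is complete. The number
$d=\gamma(s_{k+1})-\ell_k$ has modulus at most $2\tau_k$. Choose
$\eta$, real if $d$ is real, such that
\[
\tau_k/4\le|\eta|\le2\tau_k,\qquad|\eta-d|\le\tau_k/4.
\]
Apply Lemma~\ref{l:step} to $c_*=c_k$ and $\eta$. Let
$c_{k+1}=c^{(m)}$ and $n_k=p^{(m)}$, and put
$\ell_{k+1}=\ell_k+\log\big(S(c_{k+1})/S(c_k)\big)$. If $m$ is large
enough, then $c_{k+1}$ lies in the interior of $U_k$, $n_k>L_k$, and
claims (1) and (2) of that lemma give
\begin{gather}
|\ell_{k+1}-\ell_k-\eta|\le|\eta|/8,\label{e:log}\\
\Big\|\frac{T(c_{k+1})}{S(c_{k+1})}-\frac{T(c_k)}{S(c_k)}\Big\|
\le2^{-k},\label{e:dir}\\
P(c_{k+1})\le\max\big\{P(c_k),\ \|T(c_k)\|+P(c_k)/2\big\}+2^{-k},
\label{e:P}\\
\|T_N(c_{k+1})-T(c_k)\|\le4\tau_kP(c_k)+2^{1-k}
\quad\text{for }N\ge L_k.\label{e:mid}
\end{gather}
In \eqref{e:mid} we also used \eqref{e:Lk}.

By \eqref{e:log}, $|\ell_{k+1}-\gamma(s_{k+1})|\le\tau_k/2\le\tau_{k+1}$.
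Summing \eqref{e:dir} over the previous stages gives the rest of (1).
Hence $\|T(c_k)\|\le BR$, and by \eqref{e:P} and induction,
\[
P(c_k)\le\max\{P(c_0),2BR\}+\sum_{j<k}2^{-j}\le P_*.
\]
So $2|\eta|\,\|t_r(c_k)\|$ exceeds neither $\|t_r(c_k)\|$ nor
$8P_*\tau_k$. Thus, for large $m$, claims (3) and (4) of
Lemma~\ref{l:step} give our claim (3). In the real case $c_{k+1}$ and
$\ell_{k+1}-\ell_k$ are real, so $d$ is real at the next stage too.

Choose $L_{k+1}>n_k$ satisfying \eqref{e:Lk}. Then choose
$U_{k+1}\subset U_k$, of radius at most $2^{-k}$, so small that for all
$c\in U_{k+1}\cap\M$ and $N\le L_{k+1}$ we have $D_N(c)\ne0$ and
\begin{equation}\label{e:near}
\|T_N(c)-T_N(c_{k+1})\|\le2^{-k},\qquad
|\xi_N(c)-\xi_N(c_{k+1})|\le2^{-k}.
\end{equation}
This completes the induction.

The disks $U_k$ shrink to a point $c$, which lies in $\partial\M$
because all $c_k$ do. Claim (2) follows from \eqref{e:mid} and
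\eqref{e:near}. Claim (5) follows from Lemma~\ref{l:step}(5) and
\eqref{e:near}. Since $D_N(c_k)\to D_N(c)\ne0$ for every $N$, claim
(4) is Fatou's lemma.

At each stage there are infinitely many choices of $c_{k+1}$. Making
two of them at every stage, with disjoint disks $U_{k+1}$, we obtain a
Cantor set of limits.
\end{proof}

\begin{rem}\label{r:free}
Once $c_k$ is chosen, the disk $U_k$ may be taken as small as we wish.
If $-2\notin U$, we may require that the critical orbit of $f_{c_k}$
land on $\beta(c_k)$ for all $k\ge1$.
\end{rem}

Our bound for $A(c_k)$ depends only on the time $s_k$. The growth of
$\Phi(c_k)$, on the other hand, can be made small by taking short
steps. The next lemma does this while leaving room for a sparse
sequence of longer steps, which will keep $\xi_n$ from tending to
infinity.

\begin{lem}\label{l:schedule}
There is a schedule with $s_k\to\infty$ such that all parameters $c$
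given by Lemma~\ref{l:path} are $\ph$-summable, and for every integer
$r\ge1$ some $k$ satisfies $s_k\ge r$ and $\tau_k\ge2^{-r}\tau_*$.
\end{lem}

\begin{proof}
Choose a non-increasing function $G:[0,\infty)\to(0,\tau_*]$, tending
to zero, with $\psi(8P_*G(s))\le e^{-6s}$. Put $\tau_0=G(2)$ and
\[
\tau_k=\max\{\tau_{k-1}/2,\ G(s_k+2),\ H_k\},\qquad k\ge1.
\]
Here $H_k=2^{-r}\tau_*$ if $s_{k-1}<r\le s_k$ for an integer $r$, and
$H_k=0$ otherwise (we also set $H_0=0$). Since $\tau_k\ge G(s_k+2)$,
we have $s_k\to\infty$. Hence $G(s_k+2)$ and $H_k$ tend to zero, and
so does $\tau_k$. We have obtained a schedule with the last property
in the statement.

Given $k$, let $j\le k$ be the last index at which $\tau_j$ equals
$G(s_j+2)$ or $H_j$. Then $\tau_k=2^{j-k}\tau_j$ and
$s_k\le s_j+2\tau_j\le s_j+2$. Call $k$ \emph{ordinary} if
$\tau_j=G(s_j+2)$. In this case $\tau_k\le G(s_k)$, and
Lemma~\ref{l:path}(3) gives
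\[
\Phi(c_{k+1})\le\Phi(c_k)+4A(c_0)\tau_ke^{-s_k}+2^{-k}.
\]
Note that $\sum\tau_ke^{-s_k}\le e\int_0^\infty e^{-s}\,ds<\infty$. For
the other indices we use
\[
\Phi(c_{k+1})\le(1+4\tau_k)\Phi(c_k)+2^{-k};
\]
the sum of $\tau_k$ over them is at most $2\sum H_j=2\tau_*$. It
follows that $\Phi(c_k)$ is bounded, and $\Phi(c)<\infty$ by
Lemma~\ref{l:path}(4).
\end{proof}

\subsection{Choosing the path}

It remains to select a suitable path $\gamma$ for each claim.

\begin{mathe}
Let $U\subset\C$ be an open set which meets $\partial\M$, and let
$\ph$ be a gauge.
\begin{enumerate}
\item There are uncountably many $\ph$-summable $c\in U\cap\partial\M$
such that $S_n(c;g)\to0$ for every Lipschitz function $g$, and
$\xi_n(c)\to1$ along a subsequence. If $U$ contains a real Misiurewicz
parameter, they can be chosen real.
\item For every continuum $Y\subset\C$ there are uncountably many
$\ph$-summable $c\in U\cap\partial\M$ such that the limit set of the
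sequence $S_n(c)$ is $Y$.
\item For every $a\ne0$ there are uncountably many summable
$c\in U\cap\partial\M$ with $S(c)=a$. The values of $S$ at the
Misiurewicz parameters in $U$ are dense in $\C$.
\item There is a $\ph$-summable $c\in U\cap\partial\M$ such that for
no $\kappa\ne0$ are $\kappa(\M-c)$ and $J_c-c$ asymptotically similar.
\end{enumerate}
\end{mathe}

\begin{proof}
Choose a Misiurewicz parameter $c_0\in U$ (a real one for the last
assertion of (1)) and a logarithm $\ell_0$ of $S(c_0)$.

To prove (1), take $\gamma(s)=\ell_0-s$ and the schedule of
Lemma~\ref{l:schedule}. The resulting parameters $c$ are
$\ph$-summable. By Lemma~\ref{l:path}(1),
\[
\|T(c_k)\|\le B|S(c_k)|\le2B|S(c_0)|e^{-s_k}\to0.
\]
By Lemma~\ref{l:path}(2), $\|T_N(c)\|\to0$. Thus $S_N(c;g)\to0$ for
every Lipschitz $g$. If $s_k\ge r$ and $\tau_k\ge2^{-r}\tau_*$, then
$|S(c_k)|/\tau_k\le2|S(c_0)|(2/e)^r/\tau_*$. This tends to zero as
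$r\to\infty$, so by Lemma~\ref{l:path}(5) a subsequence of $\xi_n(c)$
tends to $1$.

To prove (2), let $Y_j$ be the open $1/j$-neighborhood of $Y$ with the
point $0$ removed. It is open and connected. Join $S(c_0)$ to $Y_1$ by
a polygonal path in $\C\sm\{0\}$. For $j=1,2,\dots$, continue by a
polygonal path in $Y_j$ which passes within $1/j$ of every point of
$Y$ and ends in $Y_{j+1}$. Let $\gamma$ be the logarithm of the whole
path, starting at $\ell_0$. Parameterize it with speed at most $1$,
spending at least unit time on each piece. Then $e^\gamma$ is bounded
and Lipschitz, and its limit set is $Y$. Use the schedule of
Lemma~\ref{l:schedule}. Since $s_k\to\infty$ and $\tau_k\to0$, the
sequence $e^{\gamma(s_k)}$ has limit set $Y$. By claims (1) and (2) of
Lemma~\ref{l:path}, so do the sequences $S(c_k)$ and $S_N(c)$.

To prove (3), let $\gamma$ move with unit speed from $\ell_0$ to a
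logarithm of $a$ and then stay there. Put $\tau_0=\tau_*$, and keep
$\tau_k=\tau_*$ until $s_k$ exceeds the time of arrival. From then on
put $\tau_k=\tau_{k-1}/2$. The sequence $s_k$ is bounded, so
$A(c)<\infty$ by claims (3) and (4) of Lemma~\ref{l:path}. By claims
(1) and (2), $S(c)=\lim S(c_k)=a$. Since the $c_k$ are Misiurewicz
parameters in $U$, the density statement follows too.

To prove (4), shrink $U$ so that it contains neither $-2$ nor $1/4$,
and take $c_0$ in the smaller set. For $c\in U\cap\M$ let $\Psi_c$ be
the Poincar\'e function of $\beta(c)$. This is the entire function,
holomorphic in $c$, with
\[
\Psi_c(0)=\beta(c),\qquad\Psi_c'(0)=1,\qquad
\Psi_c(2\beta(c)z)=f_c(\Psi_c(z)).
\]
Repeat the proof of (2) with $Y$ a closed disk in $\C\sm\{0\}$, using
Remark~\ref{r:free} as follows. For $k\ge1$ let the critical orbit of
$f_{c_k}$ land on $\beta(c_k)$, and put
$X_k=\Psi_{c_k}^{-1}(J_{c_k})$. The set $X_k$ is invariant under
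multiplication by $2\beta(c_k)$, and a univalent map takes its germ at
$0$ to the germ of $J_{c_k}$ at $c_k$. By this and
Theorem~\ref{t:tan}, there is $\rho_k$ with $|\rho_k|>k$ such that for
$c=c_k$ both sets
\begin{equation}\label{e:scales}
\rho_k(J_c-c)\qquad\text{and}\qquad\rho_kS(c_k)(\M-c)
\end{equation}
are at distance less than $1/k$ from $X_k$. By Theorem~\ref{t:douady}
we can take $U_k$ so small that this remains true for all $c\in U_k$.
Then it holds at the limit parameter $c$ for every $k\ge1$.

Suppose that $\kappa(\M-c)$ and $J_c-c$ are asymptotically similar.
Given $a\in Y$, pass to a subsequence along which $S(c_k)\to a$ and
$X_k$ converges to a closed set $X\subset\C$. By the first set in
\eqref{e:scales}, $\rho_k\kappa(\M-c)$ converges to $X$. By the
second, it converges to $(\kappa/a)X$. Hence $(\kappa/a)X=X$. On the
other hand, Theorem~\ref{t:douady} and Hurwitz's theorem give
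\[
\Psi_c^{-1}(J_c)\subset X\subset\Psi_c^{-1}(K_c).
\]
Fix $z\ne0$ in $\Psi_c^{-1}(J_c)$. We conclude that $\Psi_c^{-1}(K_c)$
contains the points
\[
(2\beta(c))^i(\kappa/a)^jz,\qquad a\in Y,\quad i,j\in\mathbb Z.
\]
As $a$ ranges over $Y$ and $j$ grows, the numbers $j\log(\kappa/a)$
cover arbitrarily large disks. So they cover a fundamental
parallelogram of the lattice generated by $2\pi\sqrt{-1}$ and
$\log(2\beta(c))$. Therefore the points above fill $\C\sm\{0\}$, and
the non-constant entire function $\Psi_c$ is bounded. This
contradiction proves (4).
\end{proof}

\end{document}
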